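\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Kbar}{\overline{K}}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
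\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Selmer structures, isogenies and non-square orders]{Selmer structures, isogenies and Tate--Shafarevich groups of non-square order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every Selmer structure on every finite Galois module over a number field comes from an isogeny between abelian varieties with geometric endomorphism ring $\Z$. The isogeny can be chosen so that the whole Selmer group injects into the Tate--Shafarevich group. We deduce that the Tate--Shafarevich groups of two such isogenous varieties can differ by any finite direct summand. We also deduce that every square-free integer occurs as the non-square part of the Tate--Shafarevich group, taken modulo its divisible subgroup, of a geometrically simple abelian variety over any given number field. This is the geometrically simple form of a conjecture of Stein, whose original form was proved by Konstantinou using products and Weil restrictions.
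\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Non-square orders for geometrically simple abelian varieties}
Let $A$ be an abelian variety over a number field $K$, and let $\Sha_0(A)$ be the quotient of the Tate--Shafarevich group $\Sha(A)$ by its maximal divisible subgroup. Each primary component of $\Sha_0(A)$ is finite. Conjecturally $\Sha(A)$ is itself finite, in which case the two groups coincide.

If $\Sha(A)$ is finite, its order is a square when $A$ is an elliptic curve \cite{Cassels}, and is a square or twice a square when $A$ is principally polarised \cite{Flach,PS}. Stein \cite{Stein} found the first examples in which it is neither. He conjectured that every square-free integer occurs as the non-square part of $\#\Sha(A)$ for some $A/\Q$, and this was proved by Konstantinou \cite{Kon}.

These examples are built from elliptic curves, one prime at a time, and composite values are obtained by taking products. This leaves open the question of which non-square parts occur when $A$ is geometrically simple. Our first result shows that there is no restriction, even if $A$ has no extra endomorphisms at all.

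\begin{theorem}[Theorem \ref{thm:nonsquare}]\label{intro:nonsquare}
Let $K$ be a number field and $n$ a positive square-free integer. There are abelian varieties $A/K$ of arbitrarily large dimension with $\End(A_{\Kbar})=\Z$ such that
\[ \ord_p\#\Sha_0(A)[p^\infty]\equiv \ord_p n \pmod 2\qquad\text{for every prime } p. \]
In particular, if $\Sha(A)$ is finite, then its order is $n$ times a square.
\end{theorem}

We deduce this from a statement about the full Tate--Shafarevich group, which requires no finiteness assumption.

\begin{theorem}[Theorem \ref{thm:summand}]\label{intro:summand}
Let $K$ be a number field and $G$ a finite abelian group. There are $K$-isogenous abelian varieties $A$ and $B$ of arbitrarily large dimension, with geometric endomorphism ring $\Z$, such that
\[ \Sha(B)\cong\Sha(A)\oplus G. \]
\end{theorem}

\begin{remark}
The table compares Theorem \ref{intro:nonsquare} with the earlier constructions over $\Q$.
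\begin{center}
\begin{tabular}{|l||l|l|}
\hline
Reference & Non-square part & Abelian variety\\
\hline
Poonen--Stoll \cite{PS} & $2$ & Jacobian\\
\hline
Stein \cite{Stein} & odd primes $p<25000$, $p\ne37$ & twist of $E^{p-1}$\\
\hline
Keil \cite{Keil} & $1,2,3,5,6,7,10,13$ & quotient of $E_1\times E_2$\\
\hline
Konstantinou \cite{Kon} & all square-free $n$ & products and Weil restrictions\\
\hline
Theorem \ref{intro:nonsquare} & all square-free $n$, any $K$ & $\End(A_{\Kbar})=\Z$\\
\hline
\end{tabular}
\end{center}
Geometrically simple abelian varieties over $\Q$ with $\Sha[p]\neq0$ were constructed for every prime $p$ by Shnidman--Weiss \cite{SW}, and with $\Sha[p]$ arbitrarily large by Flynn--Shnidman \cite{FS}. Those results are lower bounds, and they concern one prime at a time.
\end{remark}

\begin{remark}
The examples in \cite{Kon} are proved to have finite $\Sha$, using the modularity of elliptic curves. We do not prove finiteness for our examples. Theorem \ref{intro:nonsquare} is unconditional as a statement about $\Sha_0$, and it determines the square class of $\#\Sha$ only when that group is finite. We also make no attempt to keep the dimension small.
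\end{remark}

\subsection{Selmer structures and isogenies}
A \emph{Selmer structure} on a finite $G_K$-module $M$ is a family $\cL=(L_v)_v$ of subgroups $L_v\subseteq H^1(K_v,M)$, indexed by the places of $K$, such that $L_v$ is the unramified subgroup for all but finitely many $v$. Its \emph{Selmer group} is the finite group
\[ \Sel(M,\cL)=\{\xi\in H^1(K,M) : \xi_v\in L_v\text{ for all }v\}. \]
This formalism, developed for instance in \cite{MRkoly} and \cite{MS}, is modelled on descent by isogeny.

\begin{definition}\label{def:realisable}
Let $A/K$ be an abelian variety and $M\subseteq A(\Kbar)$ a finite $G_K$-submodule. We write $\cL^A$ for the Selmer structure on $M$ given by
\[ L_v^A=\ker\bigl(H^1(K_v,M)\to H^1(K_v,A)\bigr). \]
A pair $(M,\cL)$ is \emph{realised by $A$} if there is a $G_K$-equivariant embedding $M\hookrightarrow A(\Kbar)$ for which $\cL=\cL^A$. It is \emph{realisable} if it is realised by some abelian variety over $K$.
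\end{definition}

For a given isogeny, the groups $L_v^A$ reflect the reduction of $A$. The comparisons of isogeny Selmer groups with class groups in \cite{Schaefer} and \cite{Ces} accordingly involve error terms at the bad places and at the places dividing $\#M$. We show that all the local conditions can nevertheless be prescribed simultaneously. Theorems \ref{intro:nonsquare} and \ref{intro:summand} rest on this fact.

\begin{theorem}[Theorem \ref{thm:kernel}]\label{intro:kernel}
Let $\cL$ be a Selmer structure on a finite $G_K$-module $M$. Then $(M,\cL)$ is realised by abelian varieties $A/K$ of arbitrarily large dimension with $\End(A_{\Kbar})=\Z$. One can arrange in addition that the isogeny $\phi\colon A\to A/M$ is surjective on $K$-points, so that
\[ \Sel(M,\cL)\cong\Sha(A)[\phi]. \]
\end{theorem}

\begin{example}[Class groups]
Let $F$ be a number field with class number $h$. Give $\Z/h$ the unramified condition at the finite places of $F$ and the zero condition at the infinite places, and induce to $\Q$. We obtain an isogeny $\phi\colon A\to B$ of geometrically simple abelian varieties over $\Q$ with kernel $\Ind_F^{\Q}\Z/h$. The map $H^1(F,\Z/h)\to H^1(\Q,A)$ identifies the character group of the class group of $F$ with $\Sha(A)[\phi]$.
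\end{example}

\begin{example}[Wang's class]
Over $K=\Q(\sqrt7)$, the number $16$ is an eighth power in every completion but not in $K$. Its class in $H^1(K,\mu_8)$ therefore lies in every Selmer group. Hence there is an embedding $\mu_8\hookrightarrow A$, with $A$ geometrically simple, under which this class becomes a non-zero element of $\Sha(A)$.
\end{example}

\subsection{Outline}
Section \ref{sec:background} collects the results from the literature that we use. In \S\ref{sec:weil}, we realise an arbitrary Selmer structure on an abelian variety $A$ assembled from Weil restrictions. In \S\ref{sec:curves}, we move the structure to a geometrically simple variety. For a curve $X\subset A^\vee$, the Jacobian of $X$ is isogenous to $A\times P$, and $A\cap P$ can be made to contain $M$. We choose $X$ so that $A$ and $P$ induce the same local condition on $M$ at every place. After that, \S\ref{sec:kernel} and \S\ref{sec:nonsquare} only have to construct suitable abstract Selmer structures. At no point do we need to know the Mordell--Weil rank of $P$.

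Several of the ideas have precedents. Comparing two abelian subvarieties through their intersection is the basis of visibility \cite{CM}, and Weil restrictions are used for this purpose in \cite{AS,Stein,Kon}. Mazur and Rubin \cite{MRlarge} change the local conditions on a fixed module by passing to subvarieties of Weil restrictions. Poonen and Stoll \cite{PS} use Ekedahl's sieve to control a local invariant of a curve at all places at once.

\subsection{General notation and conventions}
Isogenies and polarisations are defined over the ground field unless stated otherwise.

\medskip
\noindent\begin{tabular}{p{0.15\textwidth}p{0.78\textwidth}}
$K$, $G_K$ & a number field and its absolute Galois group\\
$K_v$, $\cO_v$, $\F_v$ & the completion at $v$ and, for finite $v$, its ring of integers and residue field\\
$M^\vee$ & the Cartier dual $\Hom(M,\Kbar^\times)$ of a finite $G_K$-module $M$\\
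$\Ind_F^K$ & induction from $G_F$ to $G_K$, for a finite extension $F/K$\\
$\Sha^1(K,M)$ & the group of everywhere locally trivial classes in $H^1(K,M)$\\
$A^\vee$, $\phi^\vee$ & the dual of an abelian variety $A$, resp.\ of a homomorphism $\phi$\\
$\Res_{F/K}A$ & the Weil restriction of an abelian variety $A/F$\\
$\Sha(A)[\phi]$ & the kernel of the map induced by $\phi$ on $\Sha(A)$\\
$\Sha_0(A)$ & the quotient of $\Sha(A)$ by its maximal divisible subgroup $\Sha(A)_{\mathrm{div}}$
\end{tabular}

\section{Background}\label{sec:background}
This section recalls standard facts on Selmer structures, arithmetic duality and Lefschetz pencils, and ends with the sieve that we need.

\subsection{Operations on Selmer structures}
Let $\cL$ be a Selmer structure on $M$. A \emph{submodule} $C\subseteq M$ is given the preimages of the $L_v$, and the \emph{quotient} $M/C$ is given their images. These are again Selmer structures. Indeed, suppose that $M$ is unramified at $v$, with inertia group $I_v$. Then $\Hom(I_v,C)\to\Hom(I_v,M)$ is injective, and the unramified subgroup $M/(\mathrm{Frob}_v-1)M$ is right exact in $M$.

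The \emph{dual} of $(M,\cL)$ is $(M^\vee,\cL^\perp)$, where $L_v^\perp$ is the annihilator of $L_v$ under local Tate duality.

Suppose that $(M,\cL)$ is defined over a finite extension $F/K$. By Shapiro's lemma we have $H^1(K_v,\Ind_F^KM)=\bigoplus_{w\mid v}H^1(F_w,M)$, and the subgroups $\bigoplus_{w\mid v}L_w$ form the \emph{induced} structure on $\Ind_F^KM$. Induction preserves Selmer groups and commutes with taking quotients and duals.

\begin{theorem}[Greenberg--Wiles, see {\cite[Theorem 8.7.9]{NSW}}]\label{thm:GW}
For any Selmer structure $\cL$ on $M$,
\[ \frac{\#\Sel(M,\cL)}{\#\Sel(M^\vee,\cL^\perp)}=\frac{\#H^0(K,M)}{\#H^0(K,M^\vee)}\prod_v\frac{\#L_v}{\#H^0(K_v,M)}. \]
\end{theorem}

\subsection{Isogenies and duality}
Let $\phi\colon A\to B$ be an isogeny with kernel $M$. Then $L_v^A$ is the image of the connecting map $B(K_v)\to H^1(K_v,M)$, and there is an exact sequence
\begin{equation}\label{eq:descent}
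0\to B(K)/\phi A(K)\to\Sel(M,\cL^A)\to\Sha(A)[\phi]\to0.
\end{equation}

\begin{theorem}\label{thm:duality}
Let $A/K$ be an abelian variety.
\begin{enumerate}
\item The group $H^1(K_v,A)$ is Pontryagin dual to $A^\vee(K_v)$, functorially in $A$. If $v$ is archimedean, $A^\vee(K_v)$ is to be replaced by its group of connected components.
\item If $\phi\colon A\to B$ is an isogeny with kernel $M$, then $(\ker\phi^\vee,\cL^{B^\vee})$ is the dual of $(M,\cL^A)$.
\item If $A$ has good reduction at $v$ and $F_w/K_v$ is unramified, then $H^1(K_v,A)\to H^1(F_w,A)$ is injective.
\item For each prime $p$, the Cassels--Tate pairing between the finite groups $\Sha_0(A)[p^\infty]$ and $\Sha_0(A^\vee)[p^\infty]$ is perfect. An isogeny and its dual are adjoint for these pairings.
\item If $p$ is odd and $A$ has a polarisation of degree prime to $p$, then $\#\Sha_0(A)[p^\infty]$ is a square.
\end{enumerate}
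\end{theorem}

\begin{proof}
For (1) and (3), see \cite[I.3.4, I.3.7, I.3.8]{ADT}. Part (2) is the compatibility of (1) with local duality for $M$, see the proof of \cite[Theorem I.7.3]{ADT}. For (4), see \cite[I.6.10, I.6.13]{ADT}. In (5), the polarisation turns the pairing of (4) into a perfect pairing on $\Sha_0(A)[p^\infty]$. It is antisymmetric \cite{Flach,PS}, hence alternating as $p$ is odd.
\end{proof}

\subsection{Lefschetz pencils, thin sets and the geometric sieve}

\begin{theorem}[{\cite{SGA7}, \cite[\S5, Th\'eor\`eme 5.10]{Deligne}}]\label{thm:lefschetz}
Let $\Sigma\subset\mathbb{P}^n$ be a smooth connected projective surface over $\mathbb{C}$ that lies in no hyperplane.
\begin{enumerate}
\item Outside a closed subset of codimension at least $2$ in the dual projective space, each hyperplane section of $\Sigma$ is smooth or has one ordinary node as its only singularity.
\item Let $X$ be a smooth member of a Lefschetz pencil on $\Sigma$, and let $V$ be the kernel of $H_1(X,\Q_\ell)\to H_1(\Sigma,\Q_\ell)$. The $\ell$-adic monodromy group of the pencil on $V$ is open in $\mathrm{Sp}(V)$.
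\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[\S10.6]{Serre}}]\label{thm:serre}
Let $U$ be a dense open subset of $\mathbb{A}^N_K$, and let $\rho$ be an $\ell$-adic representation of $\pi_1(U)$. For all $b\in U(K)$ outside a thin set, the representation of $G_K$ obtained by specialising $\rho$ at $b$ has the same image as $\rho$.
\end{theorem}

\begin{lemma}\label{lem:sieve}
Let $Z\subset\mathbb{A}^N_K$ be closed of codimension at least $2$, and let $\cZ$ be its closure in $\mathbb{A}^N_{\cO_K}$. Let $S$ be a finite set of places, containing the archimedean ones, such that $\cZ(\F_v)\neq\F_v^N$ for $v\notin S$. For $v\in S$, let $\Omega_v\subseteq K_v^N$ be non-empty, open and stable under $K_v^\times$. Then the set
\[ \{b\in\cO_K^N : b\in\Omega_v\text{ for all }v\in S,\ \ (b\bmod v)\notin\cZ(\F_v)\text{ for all }v\notin S\} \]
is not thin.
\end{lemma}

\begin{proof}
Fix a ball in $\prod_{v\mid\infty}\Omega_v$, and measure the density of a subset of $\cO_K^N$ inside the dilates of this ball. For finite $v\in S$, the set $\Omega_v$ contains a congruence class in $\cO_v^N$. These classes together have some density $\delta>0$. Since $\#\cZ(\F_v)=O(\#\F_v^{N-2})$, the product
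\[ c=\prod_{v\notin S}\Bigl(1-\frac{\#\cZ(\F_v)}{\#\F_v^N}\Bigr) \]
is positive. By the Chinese remainder theorem, for any $Y$, the points in our classes that avoid $\cZ$ modulo all $v\notin S$ of norm at most $Y$ have density at least $c\delta$.

Ekedahl's sieve (\cite{Ekedahl}, and \cite[\S3]{BBL} over number fields) states that the points which meet $\cZ$ modulo some prime of norm greater than $Y$ have upper density tending to $0$ as $Y\to\infty$. So the set in the statement has positive lower density. The integral points of a thin set have density $0$ by Cohen's theorem \cite[\S13.1]{Serre}.
\end{proof}

\section{Weil restrictions and local conditions}\label{sec:weil}
In this section, we show that every Selmer structure is realisable. The abelian varieties that we use for this are far from simple.

\begin{lemma}\label{lem:closure}
Submodules, quotients, duals, finite direct sums and inductions of realisable pairs are realisable. Consequently, for a finite $G_K$-module $M$, the following hold.
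\begin{enumerate}
\item If $\cL$ and $\cL'$ are realisable structures on $M$, then so is $(L_v+L_v')_v$.
\item If $F/K$ is finite and $\cL$ is a realisable structure on $M$ over $F$, then the groups $\sum_{w\mid v}\cores_{F_w/K_v}L_w$ form a realisable structure on $M$ over $K$.
\item The module $M$ carries at least one realisable structure.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $A$ realises $(M,\cL)$, and let $C\subseteq M$. The submodule $C$ is realised by $A$. The quotient $M/C$ is realised by $A/C$, because the connecting map $(A/M)(K_v)\to H^1(K_v,M/C)$ factors through the connecting map to $H^1(K_v,M)$. Duals are covered by Theorem \ref{thm:duality}(2), and direct sums are realised by products. If $A$ is defined over $F$, then $(\Res_{F/K}A)(\Kbar)=\Ind_F^KA(\Kbar)$. Hence $\Res_{F/K}A$ realises the induced structure, by Shapiro's lemma.

For (1), view $M$ as a quotient of $M\oplus M$ by addition. For (2), view $M$ as a quotient of $\Ind_F^KM$ by the trace map, which induces corestriction on cohomology. For (3), let $e$ be the exponent of $M$ and let $E/K$ be an elliptic curve. Choose $F$ so that $G_F$ acts trivially on $M$ and on $E[e]$. Over $F$, the module $M$ embeds in a power of $E$, and we apply (2).
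\end{proof}

The next lemma changes the local condition at one place and leaves all the others alone. We use two auxiliary fields, so that the ramification of each is made harmless by the other.

\begin{lemma}\label{lem:oneplace}
Let $(M,\cL)$ be realisable and let $u$ be a place of $K$. The structure obtained from $\cL$ by replacing $L_u$ with $H^1(K_u,M)$ is realisable. So is the structure obtained by replacing $L_u$ with $0$.
\end{lemma}

\begin{proof}
The second claim follows by applying the first to the dual pair. For the first, let $A$ realise $(M,\cL)$. Let $S$ consist of $u$, the archimedean places and the places of bad reduction of $A$. The group $H^1(K_u,M)$ is finite, so it is killed by restriction to some finite extension $\mathcal{K}/K_u$.

By weak approximation and Krasner's lemma, there is an extension $F_1/K$ with $F_1\otimes_KK_u\cong\mathcal{K}$ in which every place of $S\setminus\{u\}$ splits completely. Choose $F_2/K$ with the same properties, and such that every place $v\neq u$ ramified in $F_1$ also splits completely in $F_2$. Embed $A$ diagonally in
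\[ A'=\Res_{F_1/K}A_{F_1}\times\Res_{F_2/K}A_{F_2}. \]
Then $L_v^{A'}$ consists of the classes in $H^1(K_v,M)$ that vanish in $H^1(F_{i,w},A)$ for $i=1,2$ and all places $w\mid v$ of $F_i$.

For $v=u$, this is all of $H^1(K_u,M)$. For $v\neq u$, either $v$ splits completely in one of the $F_i$, or $v$ is a place of good reduction that is unramified in $F_1$. In both cases one of the restriction maps $H^1(K_v,A)\to H^1(F_{i,w},A)$ is injective, using Theorem \ref{thm:duality}(3) in the second case. Hence $L_v^{A'}=L_v^A$.
\end{proof}

\begin{lemma}\label{lem:cyclic}
Let $M$ be a finite $G_K$-module, $u$ a place of $K$ and $\xi\in H^1(K_u,M)$. There is a realisable structure on $M$ whose component at $u$ is the subgroup generated by $\xi$.
\end{lemma}

\begin{proof}
The algebraic closure of $K$ in $K_u$ has the same absolute Galois group as $K_u$. So there are a finite extension $F/K$, a place $w\mid u$ with $F_w=K_u$, and a class $\eta\in H^1(F,M)$ with $\eta_w=\xi$. If $e$ kills $M$, then $\eta$ defines an extension of $G_F$-modules
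\[ 0\to M\to\widetilde M\to\Z/e\to0 \]
whose connecting map sends $1$ to $\eta$.

By Lemmas \ref{lem:closure}(3) and \ref{lem:oneplace}, applied over $F$, the module $\widetilde M$ has a realisable structure that vanishes at $w$. The resulting structure on the submodule $M$ has component
\[ \ker\bigl(H^1(F_w,M)\to H^1(F_w,\widetilde M)\bigr)=\langle\xi\rangle \]
at $w$. Use Lemma \ref{lem:oneplace} to make it vanish at the other places of $F$ above $u$, and then apply Lemma \ref{lem:closure}(2).
\end{proof}

\begin{theorem}\label{thm:realisable}
Every Selmer structure $\cL$ on a finite $G_K$-module $M$ is realisable.
\end{theorem}

\begin{proof}
Any two Selmer structures on $M$ agree at all but finitely many places. Given a realisable structure $\cL'$, we may therefore use Lemma \ref{lem:oneplace} to replace $L'_v$ by $0$ at each $v$ with $L_v'\not\subseteq L_v$. The result is realisable and is contained in $\cL$ at every place.

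Applying this to Lemma \ref{lem:closure}(3) gives a realisable $\cL^0\subseteq\cL$, which agrees with $\cL$ outside a finite set $S$. Applying it to Lemma \ref{lem:cyclic} gives, for each $u\in S$ and $\xi\in L_u$, a realisable $\cL^{u,\xi}\subseteq\cL$ whose component at $u$ contains $\xi$. The sum of $\cL^0$ and the finitely many $\cL^{u,\xi}$ is $\cL$, which is therefore realisable by Lemma \ref{lem:closure}(1).
\end{proof}

\section{Complete intersection curves in abelian varieties}\label{sec:curves}
In this section, we move a realisable structure to an abelian variety with geometric endomorphism ring $\Z$. We also keep track of a polarisation, which will control the remaining primes in Theorem \ref{intro:nonsquare}.

\subsection{The decomposition of the Jacobian}

\begin{notation}\label{not:curves}
Fix a pair $(M,\cL)$ and an integer $m\geq1$ with $mM=0$. By Theorem \ref{thm:realisable}, the pair is realised by an abelian variety $A_1/K$, which we may take to be non-zero. Put
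\[ A=A_1^8,\qquad D=A^\vee,\qquad g=\dim D. \]
Then $A$ also realises $(M,\cL)$, with $M$ placed in the first factor. Let $H$ be the line bundle on $D$ that is the external tensor product of eight copies of one very ample line bundle on $A_1^\vee$.

For finite $v$, we have $\#(D(K_v)/mD(K_v))=\#D(K_v)[m]\cdot\#(\cO_v/m)^g$. So there is an integer $r$ with $\#(D(K_v)/mD(K_v))\le r$ for all places $v$. Choose any multiple $d$ of $m$ with
\[ d\geq r\qquad\text{and}\qquad d>m^{2g}+1. \]
Let $\bB\cong\mathbb{A}^N_K$ be the affine space of $(g-1)$-tuples of sections of $H^{\otimes d}$. For $b\in\bB$, let $X_b\subseteq D$ be the common zero scheme of the sections, and let $\widetilde X_b$ be its preimage under $[m]\colon D\to D$. Let $\bB^\circ\subseteq\bB$ be the dense open subset over which $X_b$ is a smooth curve. For $b\in\bB^\circ$, let $J_b$ be the Jacobian of $X_b$, let $\pi\colon J_b\to D$ be the homomorphism induced by $X_b\subset D$, and put $P_b=\ker\pi$.
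\end{notation}

By the Lefschetz hyperplane theorem, $X_b$ is geometrically connected and $H_1(X_b,\Z)\to H_1(D,\Z)$ is surjective over $\mathbb{C}$. This holds for general $b$, and hence on the connected set $\bB^\circ$. So $\pi$ is surjective and $P_b$ is an abelian variety. Using the principal polarisation of $J_b$, we obtain dual exact sequences
\begin{equation}\label{eq:sequences}
0\to P_b\to J_b\xrightarrow{\ \pi\ }D\to0,\qquad 0\to A\xrightarrow{\ \pi^\vee\ }J_b\to P_b^\vee\to0.
\end{equation}
We regard $A$ as a subvariety of $J_b$. The principal polarisation restricts to polarisations $\psi=\pi\circ\pi^\vee$ on $A$ and $\psi'$ on $P_b$. By \eqref{eq:sequences},
\[ \ker\psi=A\cap P_b=\ker\psi'. \]

\begin{lemma}\label{lem:polarisation}
Let $b\in\bB^\circ(K)$.
\begin{enumerate}
\item We have $M\subseteq A\cap P_b$.
\item There is an isogeny $P_b\to P$ of degree prime to $m$ such that $P$ has a polarisation whose degree divides a power of $m$.
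\end{enumerate}
\end{lemma}

\begin{proof}
Over $\mathbb{C}$, we have $H_1(A,\Z)=H^1(D,\Z)$. Up to sign, the Riemann form of $\psi$ is
\[ (\alpha,\beta)\mapsto\int_{X_b}\alpha\wedge\beta=d^{\,g-1}\int_D\alpha\wedge\beta\wedge c_1(H)^{g-1}. \]
This form is divisible by $m$. Hence $A[m]\subseteq\ker\psi$, which proves (1).

By the K\"unneth formula, the eight factors of $A$ are mutually orthogonal for this form, and it has the same restriction to each. So $\psi$ is the product of eight copies of a polarisation $\psi_1$ of $A_1$. We now use Zarhin's trick \cite[Remark 16.12]{MilneAV}. Choose $a>0$ with $a\equiv-1$ modulo $\deg\psi_1$. Writing $a$ as a sum of four squares gives an integral $4\times4$ matrix $Q$ with $Q^{\mathsf T}Q=aI$. The $G_K$-stable subgroup
\[ \Gamma=\{(x,Qx):x\in(\ker\psi_1)^4\}\subseteq\ker\psi \]
is isotropic for the commutator pairing $e^\psi$, and $(\#\Gamma)^2=\#\ker\psi$.

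The addition map $A\times P_b\to J_b$ pulls the principal polarisation back to $\psi\times\psi'$. Its kernel $\{(x,-x):x\in A\cap P_b\}$ is therefore isotropic, which means that $e^{\psi'}=(e^\psi)^{-1}$. So $\Gamma$ is also isotropic for $e^{\psi'}$. Let $\Gamma'$ be its prime-to-$m$ part and put $P=P_b/\Gamma'$. By \cite[Proposition 16.8]{MilneAV}, $\psi'$ descends to a polarisation of $P$. Its degree is $(\#\Gamma/\#\Gamma')^2$, which proves (2).
\end{proof}

\subsection{Comparing the local conditions}
The module $M$ now lies in both $A$ and $P_b$. The following condition ensures that the two varieties induce the same local condition on it.

\begin{definition}
A point $b\in\bB^\circ(K_v)$ is \emph{admissible at $v$} if
\[ \pi(J_b(K_v))+mD(K_v)=D(K_v). \]
\end{definition}

\begin{lemma}\label{lem:compare}
If $b\in\bB^\circ(K)$ is admissible at $v$, then $L_v^{P_b}=L_v^{J_b}=L_v^A$ as subgroups of $H^1(K_v,M)$.
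\end{lemma}

\begin{proof}
Put $T=D(K_v)/\pi(J_b(K_v))$. This is a quotient of $D(K_v)/\psi(A(K_v))$, so it is finite. By admissibility $mT=T$, so $\#T$ is prime to $m$.

By the first sequence in \eqref{eq:sequences}, the kernel of $H^1(K_v,P_b)\to H^1(K_v,J_b)$ is isomorphic to $T$. By Theorem \ref{thm:duality}(1), the kernel of $H^1(K_v,A)\to H^1(K_v,J_b)$ is dual to $T$. For archimedean $v$, we use here that $\pi$ maps the identity component of $J_b(K_v)$ onto that of $D(K_v)$. So both maps are injective on $m$-torsion. As $H^1(K_v,M)$ is killed by $m$, the claim follows.
\end{proof}

It remains to find $b$ that is admissible at all places. Any finite set of places can be handled by interpolation.

\begin{lemma}\label{lem:badplaces}
For every place $v$, there is a non-empty open subset $\Omega_v\subseteq\bB^\circ(K_v)$, stable under $K_v^\times$, all of whose points are admissible at $v$.
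\end{lemma}

\begin{proof}
Let $\Omega_v$ be the set of $b\in\bB^\circ(K_v)$ for which $X_b(K_v)$ meets every coset of $mD(K_v)$. Such $b$ are admissible, as one sees by taking differences of points, and $\Omega_v$ is stable under scaling. It is open because the cosets are open and the family of curves is smooth over $\bB^\circ$.

Let $x_1,\dots,x_s$ be representatives for the cosets, and let $\mathcal{I}$ be the ideal sheaf of this set in $D_{K_v}$. It is the product of the ideal sheaves of the points. Since $H$ is very ample and $s\le r\le d$, the sheaf $\mathcal{I}\otimes H^{\otimes d}$ is globally generated. A general $(g-1)$-tuple of its sections has independent differentials at each $x_i$, and by Bertini's theorem it cuts out a smooth curve elsewhere. As $K_v$ is infinite, there is such a tuple over $K_v$, and it lies in $\Omega_v$.
\end{proof}

At the other places, admissibility will follow from the irreducibility of the reduction of $\widetilde X_b$. To apply the sieve, we need this to fail only in codimension $2$.

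\begin{lemma}\label{lem:codim}
Let $Z$ be the closure of the set of $b\in\bB$ for which $\widetilde X_b$ is not a geometrically integral curve. Then $Z$ has codimension at least $2$ in $\bB$.
\end{lemma}

\begin{proof}
The set in question is constructible \cite[9.2.6, 9.7.7]{EGA}, and we may work over $\mathbb{C}$.

Suppose first that the first $g-2$ sections in $b$ cut out a smooth surface $\Sigma$, and that $X_b$ is a curve that is smooth apart from at most one ordinary node. We claim that $\widetilde X_b$ is integral. This is a Hodge index estimate of the kind used in \cite{VdV}. The surface $\widetilde\Sigma=[m]^{-1}\Sigma$ is smooth, and it is connected since it is a complete intersection of ample divisors. Let $\widetilde H$ be the restriction of the ample class $[m]^*H$ to $\widetilde\Sigma$, and put $h=\widetilde H^2$. The curve $\widetilde X_b$ is reduced, has class $d\widetilde H$, and is smooth apart from at most $m^{2g}$ ordinary nodes.

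If $\widetilde X_b=C_1+C_2$ with $C_1,C_2$ effective and non-zero, then $C_1\cdot C_2\le m^{2g}$. Put $a_i=C_i\cdot\widetilde H$, so that $a_i\geq1$ and $a_1+a_2=dh$. The Hodge index theorem gives $C_1^2\le a_1^2/h$, whence
\[ C_1\cdot C_2=da_1-C_1^2\ \geq\ \frac{a_1a_2}{h}\ \geq\ \frac{dh-1}{h}\ \geq\ d-1\ >\ m^{2g}. \]
This contradiction proves the claim. In particular $Z\neq\bB$.

Now suppose that $Z$ contains an irreducible hypersurface $\{f=0\}$. The group $\mathrm{GL}_{g-1}$ acts on tuples of sections and preserves $Z$. Being connected, it preserves this component. As it contains the permutations of the sections, $f$ must involve the last section. Fix a general choice of the first $g-2$ sections. They cut out a smooth surface $\Sigma$, and $f$ becomes a non-constant polynomial in the last section. For a dense set of its zeros, $\widetilde X_b$ is not an integral curve. But by Theorem \ref{thm:lefschetz}(1) and the claim, this can only happen in codimension at least $2$.
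\end{proof}

\begin{lemma}\label{lem:goodplaces}
Fix linear coordinates on $\bB$, and let $\cZ$ be the closure of $Z$ in $\mathbb{A}^N_{\cO_K}$. For all but finitely many finite places $v$, every $b\in\cO_v^N\cap\bB^\circ(K_v)$ whose reduction lies outside $\cZ(\F_v)$ is admissible at $v$.
\end{lemma}

\begin{proof}
After inverting finitely many primes, including those dividing $m$, we may extend $D$ to an abelian scheme and the families $X_b$ and $\widetilde X_b$ to families over $\mathbb{A}^N$. Consider the points outside $\cZ$ over which the fibre of $\widetilde X$ is not a geometrically integral curve. They form a constructible set that misses the generic fibre. After inverting finitely many more primes, this set is empty.

Let $v$ be one of the remaining places and let $b$ be as in the statement. Write $D_0$, $X_0$ and $\widetilde X_0$ for the special fibres. The curve $\widetilde X_0$ is geometrically integral, hence so is $X_0$. Let $U$ be the smooth locus of $X_0$. For $a\in D_0(\F_v)$, let $Y_a$ be the preimage of $U$ under the map
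\[ D_0\to D_0,\qquad y\mapsto my+a. \]
Over $\overline{\F}_v$, this is a translate of a dense open subset of $\widetilde X_0$. By the Weil bounds, $Y_a$ has points over all extensions of $\F_v$ of sufficiently large degree, so it carries a zero-cycle of degree $1$. The image of this cycle is a zero-cycle $z_a$ of degree $1$ on $U$ whose sum in $D_0(\F_v)$ is congruent to $a$ modulo $mD_0(\F_v)$. Thus $z_a-z_0$ has degree $0$ and sum congruent to $a$.

Along $U$, the $g-1$ equations defining the model of $X_b$ have independent differentials, so the model is smooth over $\cO_v$ there. By Hensel's lemma, each closed point of $U$ lifts to a point of $X_b$ over the corresponding unramified extension of $K_v$. So $z_a-z_0$ lifts to a $K_v$-rational divisor of degree $0$ on $X_b$. The image under $\pi$ of its class reduces to $a$ modulo $mD_0(\F_v)$. Finally, as $v\nmid m$, reduction induces an isomorphism $D(K_v)/mD(K_v)\cong D_0(\F_v)/mD_0(\F_v)$.
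\end{proof}

\subsection{Endomorphisms and the choice of the curve}

\begin{lemma}\label{lem:thin}
The dimension of $P_b$ is positive and tends to infinity with $d$. The set of $b\in\bB^\circ(K)$ with $\End((P_b)_{\Kbar})\neq\Z$ is thin.
\end{lemma}

\begin{proof}
By adjunction, $X_b$ has genus $1+\frac12(g-1)d^{\,g}H^g$. Subtracting $g$ gives $\dim P_b$, and the first claim follows.

The rational Tate modules $V_\ell(P_b)=\ker(V_\ell(J_b)\to V_\ell(D))$ are the fibres of an $\ell$-adic representation $V$ of $\pi_1(\bB^\circ)$. Fix $g-2$ general sections, cutting out a smooth surface $\Sigma$, and let the last section vary in a Lefschetz pencil. The Lefschetz hyperplane theorem gives $H_1(\Sigma,\Q_\ell)=H_1(D,\Q_\ell)$. So by Theorem \ref{thm:lefschetz}(2), the image of $\pi_1(\bB^\circ)$ contains an open subgroup of $\mathrm{Sp}(V)$.

By Theorem \ref{thm:serre}, the same is true of the image of $G_K$ on $V_\ell(P_b)$ for $b$ outside a thin set. Each geometric endomorphism of such a $P_b$ is defined over a finite extension of $K$. It therefore commutes with an open subgroup of $\mathrm{Sp}(V)$ and acts on $V_\ell(P_b)$ as a scalar. Since $\End((P_b)_{\Kbar})\otimes\Q_\ell$ acts faithfully, the endomorphism ring has rank $1$.
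\end{proof}

\begin{theorem}\label{thm:simple}
Let $\cL$ be a Selmer structure on a finite $G_K$-module $M$ killed by $m$. Then $(M,\cL)$ is realised by abelian varieties $P/K$ of arbitrarily large dimension such that $\End(P_{\Kbar})=\Z$ and $P$ has a polarisation whose degree divides a power of $m$.
\end{theorem}

\begin{proof}
Take $d$ in Notation \ref{not:curves} as large as desired. Let $S$ consist of the archimedean places, the places excluded in Lemma \ref{lem:goodplaces}, and the finitely many places with $\cZ(\F_v)=\F_v^N$. By Lemma \ref{lem:codim}, we may apply Lemma \ref{lem:sieve} to $Z$ and to the sets $\Omega_v$ of Lemma \ref{lem:badplaces} for $v\in S$. Since the resulting set is not thin, it contains a point $b\in\bB^\circ(K)$ outside the thin set of Lemma \ref{lem:thin}.

This point is admissible at every place by Lemmas \ref{lem:badplaces} and \ref{lem:goodplaces}. So $P_b$ realises $(M,\cL)$ by Lemmas \ref{lem:polarisation}(1) and \ref{lem:compare}. Let $P_b\to P$ be the isogeny of Lemma \ref{lem:polarisation}(2). Its degree is prime to $m$, so it is injective on $M$ and on each $H^1(K_v,P_b)[m]$. Hence $P$ also realises $(M,\cL)$. Having geometric endomorphism ring $\Z$ is invariant under isogeny, so $P$ has all the required properties.
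\end{proof}

\begin{remark}
By Lemma \ref{lem:compare}, the Jacobian $J_b$ also realises $(M,\cL)$. Moreover, a submodule $C\subseteq M$ gives isogenies $P\to P/C\to P/M$ which realise $C$ and $M/C$. So every short exact sequence in the sense of Morgan--Smith \cite{MS} whose local conditions are imposed place by place comes from a composite of two isogenies of geometrically simple abelian varieties.
\end{remark}

\section{Selmer groups inside Tate--Shafarevich groups}\label{sec:kernel}
In this section, we complete the proof of Theorem \ref{intro:kernel}. To rule out a contribution from rational points, we precede the isogeny by another one so that the composite has trivial Selmer group.

\begin{lemma}\label{lem:sha1}
Every pair $(M,\cL)$ is a quotient of a pair $(M',\cL')$ with $\Sha^1(K,M')=0$.
\end{lemma}

\begin{proof}
Let $F/K$ be a finite Galois extension such that $G_F$ acts trivially on $M$. Let $\Delta$ run through the subgroups of $\Gal(F/K)$ that are decomposition groups of places of $F$, and put
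\[ M'=\bigoplus_\Delta\Ind_{F^\Delta}^KM. \]
The trace maps give a surjection $t\colon M'\to M$. The summand indexed by $\Delta$ provides a $G_{F^\Delta}$-equivariant section of $t$. So for every place $v$, the map $t$ has a $G_{K_v}$-equivariant section $s_v$.

Choose a finite set $S$, containing the archimedean places, outside which $M'$ and $\cL$ are unramified. Put $L_v'=s_v(L_v)$ for $v\in S$, and let $L'_v$ be the unramified subgroup otherwise. Then $t(L_v')=L_v$ for all $v$.

By Shapiro's lemma, $\Sha^1(K,M')=\bigoplus_\Delta\Sha^1(F^\Delta,M)$. A class in $\Sha^1(F^\Delta,M)$ restricts to a homomorphism $G_F\to M$ that is everywhere locally trivial, and so is zero by Chebotarev's theorem. The class is therefore inflated from $H^1(\Delta,M)$. Some place $w$ of $F^\Delta$ has decomposition group $\Delta$ in $F/F^\Delta$, and inflation from $H^1(\Delta,M)$ to $H^1((F^\Delta)_w,M)$ is injective. Hence the class is zero.
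\end{proof}

\begin{lemma}\label{lem:selzero}
Every pair $(M,\cL)$ is a quotient of a pair with trivial Selmer group.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:sha1}, we may assume that $\Sha^1(K,M)=0$. The finite group $\Sel(M,\cL)$ then injects into $\bigoplus_{v\in S_0}L_v$ for some finite set $S_0$, which we take to contain the archimedean places.

Let $e$ be an even integer killing $M$, and let $N=(\Z/e)^s$ with trivial action. The group $H^1(K_v,N)$ contains $(\Z/e)^s$ if $v$ is finite, and equals $(\Z/2)^s$ if $v$ is real. So for large $s$ there are injective group homomorphisms $f_v\colon L_v\to H^1(K_v,N)$ for all $v\in S_0$.

There are only finitely many homomorphisms $G_K\to N$ unramified outside $S_0$. By Chebotarev's theorem, there is a finite set $S_1$, disjoint from $S_0$, such that each non-zero one is non-zero at some place of $S_1$. Define a structure on $M\oplus N$ by
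\[ \widetilde L_v=\begin{cases}\{(x,f_v(x)):x\in L_v\},&v\in S_0,\\ L_v\oplus0,&v\in S_1,\\ L_v\oplus H^1_{\mathrm{ur}}(K_v,N),&\text{otherwise.}\end{cases} \]
The first projection exhibits $(M,\cL)$ as a quotient. Let $(\xi,\eta)$ lie in the Selmer group. Then $\eta=0$ by the choice of $S_1$. Hence $\xi_v=0$ for all $v\in S_0$, and so $\xi=0$.
\end{proof}

\begin{theorem}\label{thm:kernel}
Every pair $(M,\cL)$ is realised by abelian varieties $A/K$ of arbitrarily large dimension such that $\End(A_{\Kbar})=\Z$ and $\phi\colon A\to A/M$ is surjective on $K$-points. For such $A$, the map $\Sel(M,\cL)\to\Sha(A)[\phi]$ is an isomorphism.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:selzero}, write $(M,\cL)$ as the quotient of a pair $(\widetilde M,\widetilde\cL)$ with trivial Selmer group by a submodule $C$. Let $P$ realise $(\widetilde M,\widetilde\cL)$ as in Theorem \ref{thm:simple}. Then $A=P/C$ realises $(M,\cL)$. By \eqref{eq:descent}, the isogeny $P\to P/\widetilde M=A/M$ is surjective on $K$-points. It factors through $\phi$, so $\phi$ is surjective on $K$-points too. The last claim follows from \eqref{eq:descent} for $\phi$.
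\end{proof}

\section{Direct summands and non-square orders}\label{sec:nonsquare}
In this section, we prove Theorems \ref{intro:nonsquare} and \ref{intro:summand}. We construct an isogeny that induces an isomorphism on $\Sha$, and factor it through a variety whose $\Sha$ is larger by a prescribed group.

\subsection{Acyclic Selmer structures}

\begin{definition}
A pair $(M,\cL)$ is \emph{acyclic} if $\Sel(M,\cL)=0$ and $\Sel(M^\vee,\cL^\perp)=0$.
\end{definition}

\begin{lemma}\label{lem:acyclicisogeny}
Let $\phi\colon A\to B$ be an isogeny such that $(\ker\phi,\cL^A)$ is acyclic. Then $\phi$ is surjective on $K$-points and induces an isomorphism $\Sha(A)\to\Sha(B)$.
\end{lemma}

\begin{proof}
By \eqref{eq:descent} and Theorem \ref{thm:duality}(2), the isogeny $\phi$ is surjective on $K$-points, and both $\phi$ and $\phi^\vee$ are injective on Tate--Shafarevich groups.

Every isogeny is surjective on the subgroups $\Sha_{\mathrm{div}}$, since it can be precomposed with another isogeny to give multiplication by an integer. It follows that $\phi^\vee\colon\Sha_0(B^\vee)\to\Sha_0(A^\vee)$ is injective. By Theorem \ref{thm:duality}(4), $\phi\colon\Sha_0(A)\to\Sha_0(B)$ is surjective. As $\phi$ is also surjective on $\Sha_{\mathrm{div}}$, it is surjective on $\Sha$.
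\end{proof}

\begin{lemma}\label{lem:acyclicmu}
Let $q>1$ be a power of a prime $p$, and suppose that $\mu_q\subset K$. Then $\mu_q$ carries an acyclic Selmer structure.
\end{lemma}

\begin{proof}
Let $S$ be a finite set of places containing those above $p$ and $\infty$, such that $\cO_{K,S}$ has trivial class group. The classes in $H^1(K,\mu_q)$ unramified outside $S$ form the group $W=\cO_{K,S}^\times/(\cO_{K,S}^\times)^q$. Put
\[ V=\bigoplus_{v\in S}V_v,\qquad V_v=H^1(K_v,\mu_q)=K_v^\times/(K_v^\times)^q. \]
Both $\mu_q$ and $\mu_q^\vee$ are isomorphic to the trivial module $\Z/q$. So, by class field theory, a class for either module that is unramified outside $S$ and trivial at all places of $S$ is zero. In particular $W$ injects into $V$.

The groups $W$ and $V_v$ are free over $\Z/q$. Indeed, the roots of unity in $K$, and in $K_v$ for finite $v$, form a cyclic group of order divisible by $q$, and real places occur only if $q=2$. Free $\Z/q$-modules are injective, so $W$ is a direct summand of $V$ and $W/pW$ injects into $V/pV$.

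Choose a basis of each $V_v$. Complete a basis of $W/pW$ to a basis of $V/pV$ using some of these vectors, and let $L_v\subseteq V_v$ be spanned by the vectors of $V_v$ that were used. By Nakayama's lemma and a count of ranks,
\[ V=W\oplus\bigoplus_{v\in S}L_v. \]
Take $L_v$ to be unramified for $v\notin S$. Then $\Sel(\mu_q,\cL)=W\cap\bigoplus_{v\in S}L_v=0$. A class in the dual Selmer group is unramified outside $S$. Its localisation at $S$ is orthogonal to $\bigoplus_{v\in S}L_v$ by definition, and to $W$ by global reciprocity. So it is trivial at all places of $S$, and hence is zero.
\end{proof}

\begin{proposition}\label{prop:gadget}
Let $G$ be a finite abelian group. There is an acyclic pair over $K$, whose module is killed by $\#G$, that has a quotient with Selmer group isomorphic to $G$.
\end{proposition}

\begin{proof}
By taking direct sums, we may assume that $G=\Z/q$ with $q>1$ a prime power. By inducing from $K(\mu_q)$, we may assume that $\mu_q\subset K$. Let $\cL$ be the structure of Lemma \ref{lem:acyclicmu}, and choose a finite place $u\nmid q$ at which it is unramified. Then $L_u=\cO_u^\times/(\cO_u^\times)^q$ is cyclic of order $q$, and it is the kernel of the valuation map
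\[ \beta\colon H^1(K_u,\mu_q)=K_u^\times/(K_u^\times)^q\to\Z/q. \]
Fix an isomorphism $\alpha\colon L_u\to\Z/q$. On $\mu_q\oplus\mu_q$, put $\widetilde L_v=L_v\oplus L_v$ for $v\neq u$, and
\[ \widetilde L_u=\{(x,y)\in L_u\oplus H^1(K_u,\mu_q):\alpha(x)=\beta(y)\}. \]

Let $(\xi,\eta)$ lie in the Selmer group of $\widetilde\cL$. Then $\xi\in\Sel(\mu_q,\cL)=0$. Hence $\beta(\eta_u)=0$, and so $\eta\in\Sel(\mu_q,\cL)=0$. Since $\#\widetilde L_u=q^2=(\#L_u)^2$, the right-hand side of Theorem \ref{thm:GW} for $\widetilde\cL$ is the square of the one for $\cL$, which is $1$. So the dual Selmer group vanishes as well, and $\widetilde\cL$ is acyclic.

The second projection gives a quotient $(\mu_q,\cL')$ with $L'_u=H^1(K_u,\mu_q)$ and $L'_v=L_v$ for $v\neq u$. Its dual Selmer group is contained in that of $\cL$, so it vanishes. Theorem \ref{thm:GW} then gives $\#\Sel(\mu_q,\cL')=q$. The map $\eta\mapsto\beta(\eta_u)$ on this group has kernel $\Sel(\mu_q,\cL)=0$. Therefore $\Sel(\mu_q,\cL')\cong\Z/q$.
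\end{proof}

\subsection{The main theorems}

\begin{theorem}\label{thm:summand}
Let $G_1,\dots,G_s$ be finite abelian groups whose orders divide an integer $m\geq 1$. There are abelian varieties $P/K$ of arbitrarily large dimension with the following properties.
\begin{enumerate}
\item We have $\End(P_{\Kbar})=\Z$.
\item The variety $P$ has a polarisation whose degree divides a power of $m$.
\item For each $i$, there is an abelian variety $P_i$, isogenous to $P$ over $K$, with $\Sha(P_i)\cong\Sha(P)\oplus G_i$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{prop:gadget}, there are acyclic pairs $(M_i,\cL_i)$ with $mM_i=0$ and submodules $C_i\subseteq M_i$ such that $M_i/C_i$ has Selmer group $G_i$. Let $P$ realise $\bigoplus_i(M_i,\cL_i)$ as in Theorem \ref{thm:simple}. Then (1) and (2) hold, and $P$ realises each $(M_i,\cL_i)$. Put $P_i=P/C_i$ and consider the isogenies
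\[ P\longrightarrow P_i\xrightarrow{\ \phi_i\ }P/M_i. \]
By Lemma \ref{lem:acyclicisogeny}, the composite induces an isomorphism on Tate--Shafarevich groups. Hence
\[ \Sha(P_i)\cong\Sha(P)\oplus\Sha(P_i)[\phi_i]. \]
By the same lemma, the composite is surjective on $K$-points, and therefore so is $\phi_i$. Since $P_i$ realises the quotient structure on $M_i/C_i$, the sequence \eqref{eq:descent} gives $\Sha(P_i)[\phi_i]\cong G_i$.
\end{proof}

Theorem \ref{intro:nonsquare} follows from the next result on taking $m=\mathrm{lcm}(2,n)$.

\begin{theorem}\label{thm:nonsquare}
Let $m$ be a positive even square-free integer. There are abelian varieties $P/K$ of arbitrarily large dimension, with $\End(P_{\Kbar})=\Z$, that have the following property. For every positive divisor $n$ of $m$, there is an abelian variety $A$, isogenous to $P$ over $K$, such that
\[ \ord_p\#\Sha_0(A)[p^\infty]\equiv\ord_pn\pmod2\qquad\text{for every prime }p. \]
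\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:summand} to the groups $\Z/e$, where $e$ runs through the positive divisors of $m$. We obtain $P$ and isogenous varieties $P_e$ with $\Sha(P_e)\cong\Sha(P)\oplus\Z/e$. Passing to the quotients by the maximal divisible subgroups gives
\[ \Sha_0(P_e)\cong\Sha_0(P)\oplus\Z/e. \]
Given $n$, let $e$ be the product of the primes $p\mid m$ for which
\[ \ord_p\#\Sha_0(P)[p^\infty]\not\equiv\ord_pn\pmod2, \]
and take $A=P_e$. The required congruence then holds for every $p\mid m$.

If $p\nmid m$, then $p$ is odd and $P$ has a polarisation of degree prime to $p$. By Theorem \ref{thm:duality}(5), the group $\Sha_0(A)[p^\infty]\cong\Sha_0(P)[p^\infty]$ has square order. Since $p\nmid n$, the congruence holds for these primes too.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} A. Agashe and W. Stein, \emph{Visibility of Shafarevich--Tate groups of abelian varieties}, J. Number Theory \textbf{97} (2002), 171--185.

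\bibitem{BBL} M. Bright, T. D. Browning and D. Loughran, \emph{Failures of weak approximation in families}, Compos. Math. \textbf{152} (2016), 1435--1475.

\bibitem{Cassels} J. W. S. Cassels, \emph{Arithmetic on curves of genus 1. IV. Proof of the Hauptvermutung}, J. Reine Angew. Math. \textbf{211} (1962), 95--112.

\bibitem{Ces} K. \v{C}esnavi\v{c}ius, \emph{Selmer groups and class groups}, Compos. Math. \textbf{151} (2015), 416--434.

\bibitem{CM} J. E. Cremona and B. Mazur, \emph{Visualizing elements in the Shafarevich--Tate group}, Experiment. Math. \textbf{9} (2000), 13--28.

\bibitem{Deligne} P. Deligne, \emph{La conjecture de Weil. I}, Publ. Math. IH\'ES \textbf{43} (1974), 273--307.

\bibitem{Ekedahl} T. Ekedahl, \emph{An infinite version of the Chinese remainder theorem}, Comment. Math. Univ. St. Paul. \textbf{40} (1991), 53--59.

\bibitem{Flach} M. Flach, \emph{A generalisation of the Cassels--Tate pairing}, J. Reine Angew. Math. \textbf{412} (1990), 113--127.

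\bibitem{FS} E. V. Flynn and A. Shnidman, \emph{Arbitrarily large $p$-torsion in Tate--Shafarevich groups}, arXiv:2209.08088.

\bibitem{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES \textbf{28} (1966).

\bibitem{SGA7} N. M. Katz, \emph{Pinceaux de Lefschetz: th\'eor\`eme d'existence}, Expos\'e XVII in SGA 7 II, Lecture Notes in Math. \textbf{340}, Springer, 1973.

\bibitem{Keil} S. Keil, \emph{Examples of non-simple abelian surfaces over the rationals with non-square order Tate--Shafarevich group}, arXiv:1206.1822.

\bibitem{Kon} A. Konstantinou, \emph{A note on the order of the Tate--Shafarevich group modulo squares}, arXiv:2404.16785.

\bibitem{MRkoly} B. Mazur and K. Rubin, \emph{Kolyvagin systems}, Mem. Amer. Math. Soc. \textbf{168} (2004), no. 799.

\bibitem{MRlarge} B. Mazur and K. Rubin, \emph{Finding large Selmer rank via an arithmetic theory of local constants}, Ann. of Math. \textbf{166} (2007), 579--612.

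\bibitem{MilneAV} J. S. Milne, \emph{Abelian varieties}, in Arithmetic Geometry (G. Cornell and J. H. Silverman, eds.), Springer, 1986, 103--150.

\bibitem{ADT} J. S. Milne, \emph{Arithmetic Duality Theorems}, 2nd ed., BookSurge, 2006.

\bibitem{MS} A. Morgan and A. Smith, \emph{The Cassels--Tate pairing for finite Galois modules}, arXiv:2103.08530.

\bibitem{NSW} J. Neukirch, A. Schmidt and K. Wingberg, \emph{Cohomology of Number Fields}, 2nd ed., Springer, 2008.

\bibitem{PS} B. Poonen and M. Stoll, \emph{The Cassels--Tate pairing on polarized abelian varieties}, Ann. of Math. \textbf{150} (1999), 1109--1149.

\bibitem{Schaefer} E. F. Schaefer, \emph{Class groups and Selmer groups}, J. Number Theory \textbf{56} (1996), 79--114.

\bibitem{Serre} J.-P. Serre, \emph{Lectures on the Mordell--Weil Theorem}, 3rd ed., Vieweg, 1997.

\bibitem{SW} A. Shnidman and A. Weiss, \emph{Elements of prime order in Tate--Shafarevich groups of abelian varieties over $\Q$}, arXiv:2106.14096.

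\bibitem{Stein} W. A. Stein, \emph{Shafarevich--Tate groups of nonsquare order}, in Modular Curves and Abelian Varieties, Progr. Math. \textbf{224}, Birkh\"auser, 2004, 277--289.

\bibitem{VdV} A. Van de Ven, \emph{On the 2-connectedness of very ample divisors on a surface}, Duke Math. J. \textbf{46} (1979), 403--407.

\end{thebibliography}
\end{document}
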